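\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[most]{tcolorbox}
\usepackage[round]{natbib}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\eps}{\epsilon}
\newcommand{\lr}{\Lambda}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Peff}{\mathcal{P}_{\mathrm{eff}}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\Reg}{\mathrm{Reg}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

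\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Admissible randomized tests in post-hoc hypothesis testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A post-hoc test stays valid when its significance level is chosen in light of the data. Chugg, Lardy, Ramdas and Gr\"unwald call such a test $\bC$-admissible if no valid competitor is at least as powerful at every fixed level and more powerful at some. They classified the non-randomized $\bC$-admissible tests of point hypotheses, and left open both randomized tests and composite hypotheses. We classify the randomized $\bC$-admissible tests of point hypotheses for every set of losses and without any continuity assumption. In particular, we prove their conjecture on mixtures of likelihood ratio tests. We then give a necessary and sufficient condition for admissibility that covers arbitrary nulls, dominated alternatives and general classes of adversaries. We obtain explicit classifications for composite Gaussian nulls, monotone likelihood ratio families and multivariate exponential families, and we show that reduction to a least favourable null distribution can fail in general.
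\end{abstract}

{\setcounter{tocdepth}{1}\small\tableofcontents}

\section{Introduction}

A statistician is planning a study for a client who has not yet settled on a significance level. The client may want 5\% or 1\%, and will decide once the results are in. The statistician therefore commits to an e-variable, which supports a valid decision at whichever level is eventually requested. Many e-variables are available, and they trade power at one level for power at another. Which of them waste nothing?

\citet{chugg2026} made this question precise, building on \citet{grunwald2024}. Each level $\alpha$ is represented by a type-I loss $1/\alpha$, and an adversary picks the loss after looking at the data. A test must be valid against every adversary. Its power is judged against a class $\Gamma$ of adversaries, and it is $\Gamma$-admissible if it cannot be improved over that class. The class $\bC$ of constant adversaries is the one that leads back to the Neyman--Pearson lemma.

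For point hypotheses and continuous distributions, they determined the $\bC$-admissible \emph{binary} tests. For randomized tests they found necessary conditions, which they expected not to be sufficient. Even the following simple procedure was beyond the reach of their results.

\begin{tcolorbox}[breakable,colback=gray!10,colframe=gray!10,sharp corners]
\begin{example}[Hedging between two levels]\label{ex:hedge}
To test $N(0,1)$ against $N(1,1)$, let $\phi_{.05}$ and $\phi_{.01}$ be the likelihood ratio tests at levels 5\% and 1\%. The statistician splits her budget evenly and uses
\[
E=\tfrac12\cdot 20\,\phi_{.05}+\tfrac12\cdot100\,\phi_{.01}\in\{0,10,60\}.
\]
When asked for level $\alpha$, she rejects with probability $\min\{1,\alpha E\}$. Corollary~\ref{cor:mixture} shows that this rule is $\bC$-admissible if the client may ask for any level in $(0,1]$. It is inadmissible if 5\% and 1\% are the only options.
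\end{example}
\end{tcolorbox}

This paper settles the randomized case, and then takes up composite hypotheses, which form the second open problem of \citet{chugg2026}.

\subsection{Contributions}

Write $\cL$ for the set of type-I losses, $\cK$ for the closure of $\cL\cup\{0\}$, and $\lr$ for the likelihood ratio.

\paragraph{Point hypotheses.}
Our main result is Theorem~\ref{thm:main}. The randomized $\bC$-admissible tests are those generated by an e-variable $E\le\sup\cL$ with null mean one and two matching properties. Every threshold on $\lr$ must be matched by a threshold on $E$ that lies in $\cK$, and every threshold on $E$ that lies in $\cL$ must be matched by a threshold on $\lr$. The set $\cL$ is arbitrary and the distributions may be discrete, continuous or mixed. It follows that the necessary conditions of \citet{chugg2026} are sufficient after all, and that their conjecture on mixtures is true.

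\paragraph{Composite hypotheses.}
Theorem~\ref{thm:general} characterizes $\Gamma$-admissibility for any null, any dominated alternative and any $\Gamma$ whose type-II losses are integrable. It says that the sets $\{E>t\}$ must be nearly Bayes tests, jointly in $t$. One might hope for more, namely that a test is admissible exactly when it is admissible for one least favourable null distribution. For a point alternative we prove this up to an integrability condition, a nondegeneracy condition and ties in the likelihood ratio (Theorem~\ref{thm:null}). Two counterexamples show that the caveats on integrability and ties are needed.

\paragraph{All adversaries.}
For the class $\bU$ of all adversaries, \citet{chugg2026} assume that type-II losses become negligible relative to type-I losses. Theorem~\ref{thm:U} gives the classification without this assumption when $\lr$ has no atoms.

\medskip
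In short, we prove:
\begin{enumerate}
\item a complete classification of randomized $\bC$-admissible tests of point hypotheses, and the mixture conjecture (Theorem~\ref{thm:main}, Corollary~\ref{cor:mixture});
\item a necessary and sufficient condition for $\Gamma$-admissibility with composite hypotheses (Theorem~\ref{thm:general});
\item explicit classifications for Gaussian location nulls, monotone likelihood ratio families and exponential families (Corollary~\ref{cor:gauss}, Theorems~\ref{thm:mlr} and~\ref{thm:exp});
\item a classification of $\bU$-admissible tests for general losses (Theorem~\ref{thm:U}).
\end{enumerate}

\subsection{Related Work}

The framework, the canonical form of a test, and the idea of improving a test by moving evidence towards larger likelihood ratios all come from \citet{chugg2026}. The link between post-hoc validity and e-values is developed by \citet{grunwald2024} and \citet{koning2023}. \citet{koning2024} maximizes a \emph{fixed} expected utility of the e-value, for an arbitrary null and a point alternative. He shows under mild conditions that optimizers are monotone in a likelihood ratio against an element of the effective null of \citet{larsson2025}. We use the same enlargement of the null. Admissibility differs from utility maximization in that it compares a whole family of criteria at once. Other work on admissible e-variables, such as \citet{ramdas2026}, asks for pointwise maximality, which is a weaker requirement.

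There is a close parallel in portfolio theory. When $\cL=(0,\infty)$, comparison over $\bC$ is second-order stochastic dominance, with $1/\lr$ in the role of a pricing kernel. In that special case Theorem~\ref{thm:main} is essentially the theory of efficient payoffs of \citet{dybvig1988}; see also \citet{bernard2015}. Composite nulls correspond to incomplete markets, where efficient payoffs are known to move against a suitable pricing kernel \citep{jouini2001,jouini2007,bernard2022}. Theorem~\ref{thm:null} is a result of that type. The additional issue here is that dominance is required only at the points of an arbitrary set $\cL$, whose gaps interact with the atoms of $\lr$.

Finally, several of our results have classical single-level ancestors. Theorem~\ref{thm:general} is modelled on the admissibility criterion of \citet{stein1955}, and Theorem~\ref{thm:mlr} on \citet{karlin1956}. Theorem~\ref{thm:exp} is a post-hoc version of the theorems on convex acceptance regions of \citet{birnbaum1955}, \citet{matthes1967} and \citet{eaton1970}. Its sufficiency half uses the half-space argument of \citet{stein1956}.

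\subsection{Outline}

Section~\ref{sec:setup} recalls the framework. Section~\ref{sec:warmup} introduces the matching properties. Section~\ref{sec:properties} presents two general tools, and Section~\ref{sec:classify} contains the classifications. Section~\ref{sec:summary} lists what remains open. The longer proofs are in Appendix~\ref{app:proofs}.

\section{Post-hoc hypothesis testing}\label{sec:setup}

We observe $X\in\cX$ and test a null $\cP$ against an alternative $\cQ$. Each scenario $b$ in a Borel set $\cB\subseteq\R$ carries a type-I loss $\ell_b\in(0,\infty)$ and a type-II loss $w_b\in(0,\infty)$, both measurable in $b$. These are $L_b(0,1)$ and $L_b(1,0)$ in the notation of \citet{chugg2026}. An \emph{e-variable} is a measurable $E:\cX\to[0,\infty]$ with $\E_P[E]\le1$ for all $P\in\cP$. For a point null, $E$ is \emph{sharp} if $\E_P[E]=1$.

A \emph{test family} is a measurable map $\delta:\cX\times\cB\to[0,1]$, giving the probability of rejection in each scenario. It is \emph{type-I risk safe} if
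\[
E_\delta(x)=\sup_{b\in\cB}\ell_b\,\delta(x,b)
\]
is an e-variable. An \emph{adversary} is a measurable map $B:\cX\to\cB$. We write $\bU$ for the set of all adversaries and $\bC$ for the constant ones. The type-II risk of $\delta$ at $(B,Q)$ is $\E_Q[w_{B(X)}(1-\delta(X,B(X)))]$.

\subsection{Admissible test families}

\begin{definition}[\citealp{chugg2026}]
Let $\bC\subseteq\Gamma\subseteq\bU$, and let $\delta,\phi$ be type-I risk safe. Then $\phi$ is \emph{weakly preferable} to $\delta$ if its type-II risk is no larger at any $(B,Q)\in\Gamma\times\cQ$. It is \emph{strictly preferable} if, in addition, its risk is smaller at some such pair. We call $\delta$ \emph{$\Gamma$-admissible} if nothing is strictly preferable to it.
\end{definition}

Let $\cL=\{\ell_b:b\in\cB\}$ and $s=\sup\cL$. An e-variable $E$ generates the test family
\[
\delta_E(x,b)=\min\{1,E(x)/\ell_b\},
\]
which is safe because $E_{\delta_E}=E\wedge s$. Every safe $\delta$ satisfies $\delta\le\delta_{E_\delta}$ pointwise. Call $\delta$ \emph{canonical} if it has the same type-II risks as $\delta_{E_\delta}$ on $\Gamma\times\cQ$. For $\Gamma=\bC$ this means that $\delta(\cdot,b)=\delta_{E_\delta}(\cdot,b)$ $Q$-almost surely, for all $b$ and $Q$.

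Thus $\delta$ is $\Gamma$-admissible if and only if it is canonical and $\delta_{E_\delta}$ is $\Gamma$-admissible. Moreover, only competitors of the form $\delta_F$ need be considered. So it is enough to classify e-variables, and we say that an e-variable $E\le s$ is \emph{$\Gamma$-admissible} when $\delta_E$ is.

The power of $\delta_E$ under $Q$ at the loss $\ell$ is $V_\ell(E)/\ell$, where
\[
V_\ell(E)=\E_Q[E\wedge\ell].
\]
Write $F\succeq E$ if $V_\ell(F)\ge V_\ell(E)$ for all $\ell\in\cL$. Then $\delta_F$ is weakly preferable to $\delta_E$ over $\bC$ exactly when $F\succeq E$ under each $Q\in\cQ$.

\subsection{Notation, assumptions, and further background}

We keep two conventions of \citet{chugg2026}. First, $s>1$. Second, ``point hypotheses'' means $\cP=\{P\}$ and $\cQ=\{Q\}$ with $P$ and $Q$ mutually absolutely continuous, and then $\lr=\dd Q/\dd P$. Increasing means nondecreasing. We put $r_b=w_b/\ell_b$ and
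\[
\cK=\text{the closure of }\cL\cup\{0\}\text{ in }[0,\infty].
\]
A \emph{gap} is a connected component of $[0,s]\setminus\cK$. There are countably many gaps, and each is a bounded open interval.

Given a probability measure $\mu$ that dominates $\cQ$, the \emph{effective null} is
\[
\Peff=\Big\{\text{measures }P\ll\mu:\ \E_P[F]:=\textstyle\int F\,\dd P\le1\text{ for every e-variable }F\text{ for }\cP\Big\}.
\]
It is a convex set of sub-probability measures \citep{larsson2025}. We will use two standard facts.
\begin{itemize}
\item \emph{The bipolar theorem} \citep{brannath1999}. For nonempty $\cC\subseteq L^0_+(\mu)$, let $\cC^\circ=\{g\in L^0_+(\mu):\int fg\,\dd\mu\le1\text{ for all }f\in\cC\}$. Then $\cC^{\circ\circ}$ is the closure, in $\mu$-measure, of the set of nonnegative functions bounded above by a convex combination of elements of $\cC$.
\item \emph{Convergence of convex combinations} \citep[Lemma A1.1]{delbaen1994}. For any sequence $(f_n)$ in $L^0_+(\mu)$ there are $g_n\in\operatorname{conv}(f_n,f_{n+1},\dots)$ that converge almost everywhere to a $[0,\infty]$-valued limit.
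\end{itemize}

\section{Warmup: Likelihood ratio thresholds}\label{sec:warmup}

With a single loss $1/\alpha$, the Neyman--Pearson lemma can be phrased without naming the critical value. A test of size $\alpha$ is most powerful exactly when, for every $c$, it either vanishes on $\{\lr\le c\}$ or equals one on $\{\lr>c\}$. This phrasing extends to many losses.

Let $T:\cX\to(-\infty,\infty]$ be a statistic. A \emph{lower set} of $T$ is a set $\{T<c\}$ or $\{T\le c\}$ with $c\in[-\infty,\infty]$. We say that a pair $(A,k)$ \emph{splits} $E$ if, $Q$-almost surely,
\[
E\le k\ \text{ on }A\qquad\text{and}\qquad E\ge k\ \text{ on }A^c.
\]

\begin{definition}[Matching]\label{def:match}
A function $E:\cX\to[0,s]$ is \emph{matched with $T$} if both of the following hold.
\begin{itemize}
\item[(M1)] For every lower set $A$ of $T$ there is $k\in\cK$ such that $(A,k)$ splits $E$.
\item[(M2)] For every $\ell\in\cL$ there is a lower set $A$ of $T$ such that $(A,\ell)$ splits $E$.
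\end{itemize}
\end{definition}

Apply (M1) to the sets $\{T\le q\}$ with $q$ rational. Outside a single null set we get
\begin{equation}\label{eq:pair}
T(x)<T(y)\quad\Longrightarrow\quad E(x)\le k\le E(y)\ \text{ for some }k\in\cK.
\end{equation}
So $E$ increases with $T$, and it can enter each gap on only one level set of $T$. Condition (M2) adds that $E$ may vary on a level set of $T$, but not across a loss. Without atoms the conditions take a familiar form.

\begin{lemma}\label{lem:atomless}
Let $E:\cX\to[0,s]$. If $E$ is almost surely an increasing function of $T$, then (M2) holds, and if also $E\in\cK$ almost surely, then (M1) holds. Conversely, if $T$ has no atoms under $Q$, then (M1) implies that, almost surely, $E\in\cK$ and $E$ is an increasing function of $T$.
\end{lemma}

\begin{proof}
Let $E=h(T)$ with $h$ increasing. For (M2) take $A=\{h(T)\le\ell\}$. For (M1) take $k=\esssup_AE$, or $k=0$ if $A$ is null. This lies in the closed set $\cK$.

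For the converse, discard the null set in \eqref{eq:pair}. Each of the countably many gaps is visited on at most one level set of $T$, so $E\in\cK$ almost surely. Let $h(t)=\sup\{E(x):T(x)<t\}$, with $\sup\emptyset=0$. Then $h(T(y))\le E(y)\le h(t)$ for all $t>T(y)$. Hence $E=h(T)$ except on the countably many level sets at which $h$ jumps or $T=\infty$.
\end{proof}

\section{Properties of admissible rules}\label{sec:properties}

\subsection{The cost of a power curve}

Think of $\E_P[E]$ as the cost of $E$. Our first tool says that (M1) describes the cheapest ways to attain a given power at every loss. For a finite measure $P\ll Q$, put $\lr_P=(\dd P/\dd Q)^{-1}\in(0,\infty]$. The proof is in Appendix~\ref{app:cost}.

\begin{lemma}\label{lem:cost}
Let $P\ll Q$ be a finite measure, let $E:\cX\to[0,s]$ satisfy $\E_P[E]<\infty$, and take $T=\lr_P$.
\begin{enumerate}
\item[(a)] If (M1) holds, then $\E_P[F]\ge\E_P[E]$ for every $F\succeq E$.
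\item[(b)] If (M1) fails, then some $F\succeq E$ that differs from $E$ by a bounded function has $\E_P[F]<\E_P[E]$.
\item[(c)] Suppose that (M1) and (M2) hold and $Q\ll P$. If $F\succeq E$ and $\E_P[F]\le\E_P[E]$, then $V_\ell(F)=V_\ell(E)$ for all $\ell\in\cL$.
\end{enumerate}
\end{lemma}

\subsection{A criterion for general hypotheses and adversaries}\label{sec:general}

Let $\cP$ be arbitrary, let $\cQ$ be dominated by a probability measure $\mu$, and put $I=\Gamma\times\cQ$. Assume that $\E_Q[w_{B(X)}]<\infty$ for all $(B,Q)\in I$. This is automatic if $\Gamma=\bC$ or if the type-II losses are bounded. For $i=(B,Q)$ and $t\ge0$ define
\[
n_i(x,t)=r_{B(x)}\,\ind{t<\ell_{B(x)}}\,\frac{\dd Q}{\dd\mu}(x).
\]
For a finitely supported $\pi:I\to[0,\infty)$, let $n_\pi=\sum_i\pi(i)n_i$. Given also $\lambda\ge0$ and $P\in\Peff$ with $\mu$-density $p$, the \emph{regret} of an e-variable $E$ is
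\begin{equation}\label{eq:regret}
\Reg(E;\pi,\lambda,P)=\lambda(1-\E_P[E])+\int_0^\infty\!\!\int|n_\pi-\lambda p|\,\big|\ind{E>t}-\ind{n_\pi>\lambda p}\big|\,\dd\mu\,\dd t.
\end{equation}
Both terms are nonnegative. The first measures unspent budget. The inner integral in the second is the excess Bayes risk of the rejection region $\{E>t\}$ for testing $\lambda p$ against $n_\pi(\cdot,t)$.

\begin{theorem}[$\Gamma$-admissibility]\label{thm:general}
Under these assumptions, an e-variable $E\le s$ is $\Gamma$-admissible if and only if, for every $i_0\in I$,
\[
\inf\big\{\Reg(E;\pi,\lambda,P):\ \pi(i_0)\ge1,\ \lambda\ge0,\ P\in\Peff\big\}=0.
\]
If $\mu$ also dominates $\cP$, then $\Peff$ may be replaced by the finite mixtures of elements of $\cP$.
\end{theorem}

The proof is in Appendix~\ref{app:general}. We replace the layers $\ind{F(x)>t}$ of a competitor by an arbitrary function $\psi(x,t)\in[0,1]$. This turns the search for an improvement into a linear problem over a compact set, and a separating hyperplane supplies $\pi$, $\lambda$ and $P$.

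\section{Classifying the admissible rules}\label{sec:classify}

Table~\ref{tab:results} collects the explicit classifications in this section.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|p{4.3cm}|p{6.3cm}|l}
$\Gamma$ & Hypotheses & An e-variable $E\le s$ is admissible iff it is & Result\\\hline
$\bC$ & point & sharp and matched with $\lr$ & Thm.~\ref{thm:main}\\
$\bC$ & Gaussian location, closed null, $1<\inf\cL\le s<\infty$ & $\cK$-valued, increasing in a Bayes factor, and sharp under its prior & Cor.~\ref{cor:gauss}\\
$\bC$ & one-sided, likelihood ratio monotone in $T$ & sharp at the boundary and matched with $T$ & Thm.~\ref{thm:mlr}\\
$\bC$ & continuous exponential family, $\theta=0$ against $\theta\ne0$ & sharp, $\cK$-valued and quasi-convex & Thm.~\ref{thm:exp}\\
$\bU$ & point, $\lr$ without atoms & sharp and satisfies \eqref{eq:U} & Thm.~\ref{thm:U}
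\end{tabular}
\caption{Necessary and sufficient conditions for admissibility among randomized tests.}\label{tab:results}
\end{table}

\subsection{$\bC$-admissibility for point hypotheses}

\begin{theorem}[$\bC$-admissibility, randomized tests]\label{thm:main}
For point hypotheses and any losses, a randomized test family $\delta$ is $\bC$-admissible if and only if it is canonical and $E_\delta$ is sharp and matched with $\lr$.
\end{theorem}

The proof is in Appendix~\ref{app:main}. Sufficiency rests on one inequality. If $(A,k)$ splits $E$, then a competitor that is as powerful at $k$ has at least as much $Q$-mean on $A$ as $E$ does. The cost $\E_P[F]$ is an integral of these means over the lower sets of $\lr$, so no competitor is cheaper. When the costs agree, (M2) lets us run the inequality backwards.

For $\cL=\{1/\alpha\}$, condition (M2) is vacuous and the theorem is the full Neyman--Pearson lemma, with arbitrary randomization at the critical value. Together with Lemma~\ref{lem:atomless}, the theorem answers the question in Section~5.3 of \citet{chugg2026}.

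\begin{corollary}\label{cor:atomless}
For point hypotheses, every sharp, $\cK$-valued, increasing function of $\lr$ is $\bC$-admissible. If $\lr$ has no atoms, then up to null sets there are no other $\bC$-admissible e-variables.
\end{corollary}

In particular, for closed $\cL$ and atomless $\lr$, the admissible randomized tests come from the same e-variables as the admissible binary tests in their Theorem~5.13.

\begin{remark}
The necessary conditions in Lemmas~5.7 and~5.8 of \citet{chugg2026} need two qualifications. First, $\cL$ has to be replaced by its closure. If $\cL$ consists of the positive rationals, then $E=\lr$ is admissible for a Gaussian shift, although it almost surely avoids $\cL\cup\{0\}$. Second, it is $\lr$ that must be free of atoms, and continuity of $P$ and $Q$ does not ensure this. On an atom of $\lr$, a most powerful test need be neither $\{0,1\}$-valued nor a function of $\lr$.
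\end{remark}

We turn to mixtures. Let $1<\ell_1<\dots<\ell_n$ belong to $\cL$. Let $\phi_j=\ind{\lr>c_j}+\gamma_j\ind{\lr=c_j}$ be the likelihood ratio test of size $1/\ell_j$. Given weights $p_j>0$ with sum one, put
\[
E_{\rm mix}=\sum_{j=1}^np_j\ell_j\phi_j,\qquad \sigma_j=\sum_{i\le j}p_i\ell_i,\qquad\sigma_0=0.
\]
\citet{chugg2026} conjectured that, with equal weights, $E_{\rm mix}$ is $\bC$-admissible whenever the $\sigma_j$ are among the available losses.

\begin{corollary}[Mixtures]\label{cor:mixture}
If $\sigma_1,\dots,\sigma_n\in\cK$, then $E_{\rm mix}$ is $\bC$-admissible. If $\lr$ has no atoms, this condition is also necessary.
\end{corollary}

\begin{proof}
$E_{\rm mix}$ is sharp, at most $s$, and increasing in $\lr$, so only (M1) needs checking. Let $A$ be a lower set of $\lr$. Each $\phi_j$ either vanishes on $A$ or equals one on $A^c$. Since $\phi_1\ge\dots\ge\phi_n$ almost surely, the indices with $\phi_j=1$ almost surely on $A^c$ form an initial segment $\{1,\dots,J\}$, possibly empty. Then $(A,\sigma_J)$ splits $E_{\rm mix}$. If $\lr$ has no atoms, then $E_{\rm mix}$ takes each value $\sigma_j$ with positive probability, and Corollary~\ref{cor:atomless} gives necessity.
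\end{proof}

\subsection{$\bC$-admissibility for composite nulls}

Now let $\cP$ be arbitrary, not necessarily dominated, and let $\cQ=\{Q\}$ and $\mu=Q$. The infimum in Theorem~\ref{thm:general} involves many null distributions. The next result shows when a single one will do.

\begin{theorem}[Least favourable distributions]\label{thm:null}
Let $E\le s$ be an e-variable for $\cP$.
\begin{enumerate}
\item[(a)] Suppose that $E$ is $\bC$-admissible, $\E_Q[E]<\infty$, and $Q(E<k)>0$ for all $k\in\cK\setminus\{0\}$. Then there is $P^*\in\Peff$ such that $\E_{P^*}[E]=1$ and (M1) holds for $T=\lr_{P^*}$. The same holds for every $P'\in\Peff$ with $P'\ge P^*$.
\item[(b)] Suppose that some $P^*\in\Peff$ with $Q\ll P^*$ has $\E_{P^*}[E]=1$, and that $E$ is matched with $\lr_{P^*}$. Then $E$ is $\bC$-admissible.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:null}. Both side conditions in (a) hold automatically if $1<\inf\cL\le s<\infty$ and some $P\in\cP$ has $P\ll Q$. Indeed, $E$ is then bounded, and $P(E<k)>0$ for every $k>1$. If $\lr_{P^*}$ has no atoms, then Lemma~\ref{lem:atomless} closes the distance between (a) and (b). This happens for every Gaussian location null.

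\begin{corollary}\label{cor:gauss}
Let $P_\theta=N(\theta,I_d)$ and $\cP=\{P_\theta:\theta\in\Theta_0\}$, with $\Theta_0\subseteq\R^d$ closed and nonempty. Let $Q=P_{\theta_1}$ with $\theta_1\notin\Theta_0$, and suppose that $1<\inf\cL\le s<\infty$. An e-variable $E\le s$ is $\bC$-admissible if and only if there is a prior $\nu$ on $\Theta_0$, with mixture $P_\nu=\int P_\theta\,\nu(\dd\theta)$, such that $\E_{P_\nu}[E]=1$ and $E$ is almost surely a $\cK$-valued increasing function of $\dd Q/\dd P_\nu$.
\end{corollary}

The proof is in Appendix~\ref{app:gauss}. For general nulls, (M2) cannot be added to the conclusion of (a), and the integrability assumption cannot be dropped. Both examples below are verified in Appendix~\ref{app:examples}.

\begin{example}[Ties]\label{ex:ties}
Let $\cX=\{0,1,2\}$, $Q(1)=Q(2)=1/2$ and $\cL=\{3/2,3\}$. For each unit vector $u\in[0,\infty)^2$, let $P_u(j)=u_j/(\sqrt2+u_2)$ for $j=1,2$, with the remaining mass at $0$. Let $\cP$ consist of all $P_u$. Then $E(x)=x$ is $\bC$-admissible. Yet $E$ has mean one under only one $P^*\in\Peff$, and (M2) fails for $\lr_{P^*}$.
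\end{example}

\begin{example}[No least favourable distribution]\label{ex:heavy}
Let $\cX=\{0,1,2,\dots\}$, $Q(n)=2^{-n}$ for $n\ge1$, and $\cL=[3,\infty)$. For $1\le j\le k$ let
\[
P_{jk}(n)=2^{-n}\,\frac{\ind{n\le j}+\ind{n\le k}}{j+k+1/k}\qquad(n\ge1),
\]
with the remaining mass at $0$. Let $\cP$ consist of all $P_{jk}$. Then $E(n)=2^n\ind{n\ge1}$ is $\bC$-admissible, but no $P^*\in\Peff$ satisfies the conclusion of Theorem~\ref{thm:null}(a).
\end{example}

\subsection{$\bC$-admissibility for composite alternatives}

In one-sided problems, Theorem~\ref{thm:main} carries over with the same conditions. This covers discrete families such as the binomial and the Poisson. The proof is in Appendix~\ref{app:mlr}.

\begin{theorem}[Monotone likelihood ratio]\label{thm:mlr}
Let $\{P_\theta\}_{\theta\in\Theta}$, with $\Theta\subseteq\R$, be mutually absolutely continuous. Suppose that $\dd P_{\theta'}/\dd P_\theta$ is a strictly increasing function of a real statistic $T$ whenever $\theta<\theta'$. Fix $\theta_0\in\Theta$ with $\theta_0<\sup\Theta$, and test $\theta\le\theta_0$ against $\theta>\theta_0$. A measurable $E:\cX\to[0,s]$ is a $\bC$-admissible e-variable if and only if $\E_{\theta_0}[E]=1$ and $E$ is matched with $T$.
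\end{theorem}

In two-sided and multivariate problems, monotonicity gives way to convexity. Let $P$ have a Lebesgue density on $\R^d$, and let $W\ne\{0\}$ be a closed convex cone such that $M(\theta)=\E_P[e^{\theta\cdot X}]<\infty$ for $\theta\in W$. Put $\dd P_\theta=e^{\theta\cdot x}\,\dd P/M(\theta)$ and $W^*=\{v:\theta\cdot v\ge0\text{ for all }\theta\in W\}$. Call a function $g$ on $\R^d$ \emph{$W$-quasi-convex} if its sublevel sets are convex and $g(x+v)\ge g(x)$ for all $x$ and all $v\in W^*$. For $W=\R^d$ this is ordinary quasi-convexity.

\begin{theorem}[Exponential families]\label{thm:exp}
Let $\cP=\{P\}$ and $\cQ=\{P_\theta:\theta\in W\setminus\{0\}\}$. For any losses, an e-variable $E\le s$ is $\bC$-admissible if and only if it is sharp and agrees almost surely with a $\cK$-valued, $W$-quasi-convex function.
\end{theorem}

The proof is in Appendix~\ref{app:exp}. Necessity comes from Theorem~\ref{thm:general}. The Bayes tests there have convex acceptance regions, and small regret forces the sublevel sets of $E$ to be close to them.

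\subsection{$\bU$-admissibility}

We return to point hypotheses. If $\delta_E$ is replaced by $\delta_F$, the smallest gain that an adversary can force at $x$ is $D(E(x),F(x))$, where
\[
D(e,f)=\inf_{b\in\cB}\,r_b\,(f\wedge\ell_b-e\wedge\ell_b).
\]
This is concave in $f$ and vanishes at $f=e$. For finite $e\in[0,s]$, define the one-sided slopes
\[
g_+(e)=\lim_{h\downarrow0}\frac{D(e,e+h)}h,\qquad g_-(e)=\lim_{h\downarrow0}\frac{-D(e,e-h)}h\in[0,\infty],\qquad g_-(0)=\infty.
\]
Let $a=\inf\cL$ and $\rho=\inf_br_b$. Then $0\le g_+\le\rho$, with $g_+(e)=\rho$ for $e<a$ and $g_+(e)=0$ for $e>a$. If $\cL$ is closed and $r_b$ is a continuous function of $\ell_b$, then $g_-(e)=\sup\{r_b:\ell_b\ge e\}$ for $e>0$.

\begin{theorem}[$\bU$-admissibility, general losses]\label{thm:U}
If an e-variable $E\le s$ is $\bU$-admissible, then it is sharp and there is $\kappa\in[0,\infty]$ with
\begin{equation}\label{eq:U}
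\lr\,g_+(E)\le\kappa\le\lr\,g_-(E)\quad\text{almost surely}.
\end{equation}
Conversely, a sharp $E\le s$ that satisfies \eqref{eq:U} is $\bU$-admissible if $\kappa=0$ or $Q(\lr g_+(E)=\kappa)=0$. One of these two always holds when $\lr$ has no atoms.
\end{theorem}

The proof is in Appendix~\ref{app:U}. Condition (C1) of \citet{chugg2026} implies $\rho=0$. Then \eqref{eq:U} holds with $\kappa=0$, and we recover their Theorem~5.1, in which sharpness is the only restriction. Other losses behave quite differently. Suppose that $w_b=\ell_b$ and $\cL=[a,\infty)$. Then \eqref{eq:U} says that $E=0$ on $\{\lr<\kappa\}$ and $E\ge a$ on $\{\lr>\kappa\}$, so the decision at the smallest loss must be a likelihood ratio test.

\section{Summary}\label{sec:summary}

For point hypotheses, the randomized $\bC$-admissible tests are now fully described: their e-variables are sharp and matched with the likelihood ratio. The same description holds in one-sided monotone likelihood ratio problems, and it has explicit counterparts for Gaussian nulls and exponential families. For arbitrary nulls and dominated alternatives, admissibility is equivalent to vanishing regret. Examples~\ref{ex:ties} and~\ref{ex:heavy} show that this condition cannot always be reduced to a single least favourable distribution.

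Some cases remain. Theorem~\ref{thm:general} does not cover undominated alternatives. Theorem~\ref{thm:U} is silent when the left inequality in \eqref{eq:U} is tight on an atom of $\lr$ and $\kappa>0$; for bounded type-II losses that case falls under Theorem~\ref{thm:general}. We have also not treated binary tests of composite hypotheses, where the set of competitors is not convex, or problems with more than two actions.

\appendix
\section{Auxiliary results and omitted proofs}\label{app:proofs}

\subsection{Technical Lemmas}

\begin{lemma}\label{lem:split}
If $F\succeq E$ and $(A,k)$ splits $E$ for some $k\in\cK$, then $\E_Q[F\one_A]\ge\E_Q[E\one_A]$.
\end{lemma}

\begin{proof}
By continuity, $V_j(F)\ge V_j(E)$ for all finite $j\in\cK$. If also $j\le k$, then $E\wedge j=j$ on $A^c$, so
\[
\E_Q[F\one_A]\ge V_j(F)-jQ(A^c)\ge V_j(E)-jQ(A^c)=\E_Q[(E\wedge j)\one_A].
\]
Take $j=k$ if $k$ is finite. Otherwise let $j\uparrow\infty$ within $\cL$.
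\end{proof}

A \emph{transfer} for $E$ consists of disjoint sets $A_1,A_2$ of positive $Q$-probability and numbers $0\le\alpha\le\beta<\infty$ and $\eta>0$ such that
\[
\cL\cap(\alpha,\beta)=\emptyset,\quad\cL\cap[\beta,\infty)\ne\emptyset,\quad E>\alpha+\eta\text{ on }A_1,\quad E<\beta-\eta\text{ on }A_2.
\]
Given $\eps_1,\eps_2\in(0,\eta]$, let
\begin{equation}\label{eq:transfer}
F=E-\eps_1\one_{A_1}+\eps_2\one_{A_2}.
\end{equation}
Then $F\ge\alpha$ on $A_1$ and $F\le\beta$ on $A_2$. Hence, under any probability measure $Q'$,
\begin{equation}\label{eq:gain}
\E_{Q'}[F\wedge\ell]-\E_{Q'}[E\wedge\ell]\ \ge\
\begin{cases}
0,&\ell\le\alpha,\\
\eps_2Q'(A_2)-\eps_1Q'(A_1),&\ell\ge\beta,\\
\eps_2Q'(A_2),&\ell=\alpha=\beta.
\end{cases}
\end{equation}
The first two cases cover all of $\cL$.

\begin{lemma}\label{lem:transfer}
Let $E:\cX\to[0,s]$.
\begin{enumerate}
\item[(a)] If (M1) fails at the lower set $A$, then there is a transfer with $A_1\subseteq A$ and $A_2\subseteq A^c$.
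\item[(b)] If (M1) holds and (M2) fails at $\ell$, then there is a transfer with $\alpha=\beta=\ell$ such that $T$ is constant on $A_1\cup A_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Neither $A$ nor $A^c$ is null, since otherwise $k=0$ or $k=s$ would work. Let $u=\esssup_AE$ and $v=\essinf_{A^c}E$. No $k\in\cK$ has $u\le k\le v$. If $v<u$, choose $\alpha=\beta\in(v,u)$; some loss exceeds $\beta$ because $u\le s$. If $u\le v$, then $[u,v]$ lies in a gap $(\alpha,\beta)$, and $\beta$ is either a loss or a limit of larger losses. In both cases $\alpha<u$ and $v<\beta$. So for small $\eta$ we may take $A_1=A\cap\{E>\alpha+\eta\}$ and $A_2=A^c\cap\{E<\beta-\eta\}$.

(b) Let $c$ be the essential supremum of $T$ on $\{E<\ell\}$, with $c=-\infty$ if this set is null. Then $E\ge\ell$ on $\{T>c\}$, and \eqref{eq:pair} gives $E\le\ell$ on $\{T<c\}$, both almost surely. If $Q(T=c,E>\ell)=0$, then $(\{T\le c\},\ell)$ splits $E$. If $Q(T=c,E<\ell)=0$, then $(\{T<c\},\ell)$ does. So both probabilities are positive. For small $\eta$, take $A_1=\{T=c,E>\ell+\eta\}$ and $A_2=\{T=c,E<\ell-\eta\}$.
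\end{proof}

In the setting of Section~\ref{sec:general}, put, for $i=(B,Q)$,
\[
U_i(F)=\E_Q[r_{B}\,(F\wedge\ell_{B})]=\iint\ind{F>t}\,n_i\,\dd\mu\,\dd t,\qquad U_\pi=\sum_i\pi(i)U_i.
\]
The type-II risk of $\delta_F$ at $i$ is $\E_Q[w_B]-U_i(F)$, and $\iint n_i=\E_Q[w_B]<\infty$. Let $H(\pi,\lambda,P)=\iint(n_\pi-\lambda p)^+\,\dd\mu\,\dd t$. For every $F\ge0$ with $\E_P[F]<\infty$,
\begin{equation}\label{eq:weak}
U_\pi(F)-\lambda\E_P[F]=\iint\ind{F>t}\,(n_\pi-\lambda p)\,\dd\mu\,\dd t\le H(\pi,\lambda,P).
\end{equation}
For $F=E$, the slack in this inequality is the double integral in \eqref{eq:regret}. Therefore
\begin{equation}\label{eq:gap}
\Reg(E;\pi,\lambda,P)=\lambda+H(\pi,\lambda,P)-U_\pi(E).
\end{equation}

\begin{lemma}\label{lem:alt}
Let $(v_i)_{i\in I}$ be real numbers and let $c>0$. Suppose that there is no $F$ such that $F/c$ is an e-variable and $U_i(F)\ge v_i$ for all $i$. Then there are a finitely supported $\pi\ge0$, a number $\lambda\ge0$ and $P\in\Peff$ with
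\[
H(\pi,\lambda,P)<\sum_i\pi(i)v_i-\lambda c.
\]
If $\mu$ dominates $\cP$, then $P$ can be taken to be a finite mixture of elements of $\cP$.
\end{lemma}

\begin{proof}
We first show that any measurable $G\ge0$ with $\E_P[G]\le1$ for all $P\in\Peff$ agrees $\mu$-almost everywhere with an e-variable. Let $\cC\subseteq L^0_+(\mu)$ consist of the classes that contain an e-variable. This set is convex, and it contains every nonnegative function below one of its elements. It is closed in measure, because by Fatou's lemma a $\liminf$ of e-variables is an e-variable. By monotone convergence, $\cC^\circ$ is the set of densities of $\Peff$. The bipolar theorem now shows that each $G\wedge m$ has a version that is an e-variable. The $\liminf$ of these versions is the required e-variable.

Let $\Psi=\{\psi\in L^\infty(\mu\otimes\dd t):0\le\psi\le1\}$, which is weak$^*$ compact. Consider the weak$^*$ closed constraints
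\[
\iint\psi\,n_i\ge v_i\quad(i\in I),\qquad\iint\psi\,p\,\ind{t<m}\le c\quad(P\in\Peff,\ m\in\mathbb N).
\]
Suppose that some $\psi\in\Psi$ satisfies all of them, and put $F(x)=\int_0^\infty\psi(x,t)\,\dd t$. By the first paragraph, a version of $F/c$ is an e-variable. Since $\int_0^\ell\psi\,\dd t\le F\wedge\ell$, we also have $U_i(F)\ge v_i$ for all $i$. This contradicts the hypothesis.

By compactness, finitely many of the constraints are therefore inconsistent on $\Psi$. The image of $\Psi$ under the corresponding linear functionals is a compact convex subset of a Euclidean space, and it misses a closed translated orthant. Strict separation gives $\pi(i)\ge0$ and $\lambda_j\ge0$ such that
\[
\max_{\psi\in\Psi}\iint\psi\Big(n_\pi-\sum_j\lambda_jp_j\ind{t<m_j}\Big)<\sum_i\pi(i)v_i-c\sum_j\lambda_j.
\]
Put $\lambda=\sum_j\lambda_j$, and choose $P\in\Peff$ with $\lambda p=\sum_j\lambda_jp_j$. The left side is the integral of the positive part of the bracket, so it is at least $H(\pi,\lambda,P)$. If $\mu$ dominates $\cP$, the same argument works with $\cP$ in place of $\Peff$ in the constraints.
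\end{proof}

\subsection{Proof of Lemma~\ref{lem:cost}}\label{app:cost}

Let $\xi=\dd P/\dd Q$. The lower sets of $\lr_P$ are the sets $\{\xi>c\}$ and $\{\xi\ge c\}$.

(a) By Tonelli's theorem and Lemma~\ref{lem:split},
\begin{equation}\label{eq:layers}
\E_P[F]=\int_0^\infty\E_Q[F\ind{\xi>c}]\,\dd c\ \ge\ \int_0^\infty\E_Q[E\ind{\xi>c}]\,\dd c=\E_P[E].
\end{equation}

(b) Take the transfer of Lemma~\ref{lem:transfer}(a), and define $F$ by \eqref{eq:transfer} with $\eps_j=\eps/Q(A_j)$ and $\eps>0$ small. By \eqref{eq:gain}, $F\succeq E$. Every value of $\xi$ on $A_1$ exceeds every value of $\xi$ on $A_2$, so
\[
\E_P[F]-\E_P[E]=\eps\big(\E_Q[\xi\mid A_2]-\E_Q[\xi\mid A_1]\big)<0.
\]

(c) Now \eqref{eq:layers} is an equality between finite numbers, and its integrands are ordered. So they agree for almost every $c$. Both are right-continuous by monotone convergence, so they agree for every $c\ge0$. They are finite for $c>0$, so dominated convergence extends the equality to the sets $\{\xi\ge c\}$ with $c>0$. Since $\xi>0$ almost surely, we conclude that $\E_Q[F\one_A]=\E_Q[E\one_A]$ for every lower set $A$.

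Given $\ell\in\cL$, use (M2) to choose a lower set $A$ such that $(A,\ell)$ splits $E$. Then
\[
V_\ell(F)\le\E_Q[F\one_A]+\ell Q(A^c)=\E_Q[E\one_A]+\ell Q(A^c)=V_\ell(E).
\]
The reverse inequality holds by assumption. \qed

\subsection{Proof of Theorem~\ref{thm:general}}\label{app:general}

Suppose that the infimum vanishes for every $i_0$, and let $F$ be an e-variable with $U_i(F)\ge U_i(E)$ for all $i$. Take $(\pi,\lambda,P)$ with $\pi(i_0)\ge1$. Since $\E_P[F]\le1$, equations \eqref{eq:weak} and \eqref{eq:gap} give
\[
U_{i_0}(F)-U_{i_0}(E)\le U_\pi(F)-U_\pi(E)\le\Reg(E;\pi,\lambda,P).
\]
Hence $U_{i_0}(F)=U_{i_0}(E)$ for every $i_0$, and $E$ is admissible.

Conversely, let $E$ be admissible, and fix $i_0$ and $\eps>0$. Lemma~\ref{lem:alt} applies with $c=1$ and $v_i=U_i(E)+\eps\ind{i=i_0}$. By \eqref{eq:gap} it yields $0\le\Reg(E;\pi,\lambda,P)<\eps\,\pi(i_0)$. So $\pi(i_0)>0$. Dividing $\pi$ and $\lambda$ by $\pi(i_0)$ gives regret less than $\eps$. \qed

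\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

By Section~\ref{sec:setup} it suffices to treat an e-variable $E\le s$. If $E$ is sharp and matched with $\lr$, then every e-variable $F\succeq E$ has $\E_P[F]\le\E_P[E]$. Lemma~\ref{lem:cost}(c) shows that $F$ has the same power as $E$ at every loss, so $E$ is admissible.

Now let $E$ be admissible. We claim that no $G\succeq E$ has $\E_P[G]<1$. Otherwise $G+\eps$ is an e-variable for small $\eps>0$. Choose $\ell\in\cL$ with $\ell>1$. Then $P(G<\ell)>0$, so $Q(G<\ell)>0$ and $V_\ell(G+\eps)>V_\ell(G)\ge V_\ell(E)$. Thus $G+\eps$ is strictly preferable, which proves the claim. Taking $G=E$ shows that $E$ is sharp, and Lemma~\ref{lem:cost}(b) then gives (M1).

Suppose that (M2) fails at $\ell$. Take the transfer of Lemma~\ref{lem:transfer}(b), and define $F$ by \eqref{eq:transfer} with $\eps_j=\eps/Q(A_j)$. Since $\lr$ is constant on $A_1\cup A_2$, we have $\E_P[F]=\E_P[E]$. By \eqref{eq:gain}, $F\succeq E$ and $V_\ell(F)>V_\ell(E)$. This contradicts admissibility. \qed

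\subsection{Proof of Theorem~\ref{thm:null}}\label{app:null}

Part (b) follows from Lemma~\ref{lem:cost}(c), because every e-variable $F$ has $\E_{P^*}[F]\le1=\E_{P^*}[E]$. We prove (a) in three steps.

\emph{Step 1: nearly least favourable distributions.} Let $n\ge2$ and $c=1-1/n$. We claim that there is no $F\succeq E$ such that $F/c$ is an e-variable. Otherwise $F+1/n$ is an e-variable with $F+1/n\succeq E$. Fix $\ell\in\cL$. If $Q(F<\ell)>0$, then $V_\ell(F+1/n)>V_\ell(F)\ge V_\ell(E)$. If not, then $V_\ell(F+1/n)=\ell>V_\ell(E)$, because $Q(E<\ell)>0$. Either way $E$ would be inadmissible.

Apply Lemma~\ref{lem:alt} with $\Gamma=\bC$ and $v_i=U_i(E)$. With \eqref{eq:weak} it gives $\pi$, $\lambda$ and $P_n\in\Peff$ such that
\[
U_\pi(F)-\lambda\E_{P_n}[F]<U_\pi(E)-\lambda c\qquad\text{whenever }\E_{P_n}[F]<\infty.
\]
Taking $F=E$ shows that $\lambda>0$. So the density $\xi_n=\dd P_n/\dd Q$ satisfies
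\begin{equation}\label{eq:near}
\E_Q[\xi_nF]\ge1-1/n\qquad\text{for all }F\succeq E.
\end{equation}
This property survives replacing $\xi_n$ by a convex combination of $\xi_n,\xi_{n+1},\dots$. We may therefore assume that $\xi_n\to\xi$ almost surely. By Fatou's lemma, $\xi$ is the density of some $P^*\in\Peff$.

\emph{Step 2: passing to the limit.} The difficulty is that some mass of $\xi_n$ may escape. We handle this by switching off the competitor where $\xi_n$ is large. Let $F\succeq E$ be $Q$-integrable, put $G=(E+F)/2$, and fix $\eps\in(0,s)$. Let $k$ be the least element of $\cK\cap[\eps,\infty)$, and put
\[
\zeta=V_k(E+\eps)-V_k(E).
\]
Then $\zeta>0$, because $Q(E<k)>0$. The difference $V_\ell(E+\eps)-V_\ell(E)=\E_Q[\eps\wedge(\ell-E)^+]$ increases with $\ell$. So by concavity, every $\ell\in\cL$ with $\ell\ge\eps$ satisfies
\[
V_\ell(G+\eps)\ge\tfrac12V_\ell(F)+\tfrac12V_\ell(E+\eps)\ge V_\ell(E)+\zeta/2.
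\]
Since $G$ is integrable, there is $m$ such that $\E_Q[G\one_S]\le\zeta/2$ whenever $Q(S)\le1/m$. Markov's inequality gives $Q(\xi_n>m)\le1/m$ for all $n$. Put $G_n=G\ind{\xi_n\le m}+\eps$. For losses $\ell\ge\eps$ we have $V_\ell(G_n)\ge V_\ell(G+\eps)-\zeta/2\ge V_\ell(E)$, and for $\ell<\eps$ we have $V_\ell(G_n)=\ell$. So $G_n\succeq E$. By \eqref{eq:near} and dominated convergence,
\[
1-\frac1n\le\E_Q[\xi_nG_n]\le\E_Q[(\xi_n\wedge m)G]+\eps\ \longrightarrow\ \E_Q[(\xi\wedge m)G]+\eps\le\E_{P^*}[G]+\eps.
\]
Letting $\eps\downarrow0$ gives $\E_{P^*}[E]+\E_{P^*}[F]\ge2$.

\emph{Step 3: conclusion.} Since $\E_{P^*}[E]\le1$, taking $F=E$ gives $\E_{P^*}[E]=1$. Hence $\E_{P^*}[F]\ge1$ for every $Q$-integrable $F\succeq E$. Both statements remain true for any $P'\in\Peff$ with $P'\ge P^*$. A bounded perturbation of $E$ is $Q$-integrable, so Lemma~\ref{lem:cost}(b) gives (M1). \qed

\subsection{Proof of Corollary~\ref{cor:gauss}}\label{app:gauss}

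Every $P_\nu$ lies in $\Peff$ and is equivalent to $Q$. So sufficiency follows from Lemma~\ref{lem:atomless} and Theorem~\ref{thm:null}(b).

For necessity, take $P^*$ from Theorem~\ref{thm:null}(a). The densities of $\Peff$ form the bipolar of $\{\dd P_\theta/\dd Q:\theta\in\Theta_0\}$. So $\dd P^*/\dd Q$ is an almost sure limit of functions bounded above by $\dd P_{\nu_n}/\dd Q$, for some priors $\nu_n$ on $\Theta_0$. Along a subsequence, $\nu_n$ converges vaguely to a sub-probability measure $\nu'$ on the closed set $\Theta_0$. For fixed $x$, the map $\theta\mapsto(\dd P_\theta/\dd Q)(x)$ is continuous and vanishes at infinity. Hence $P^*\le P_{\nu'}\le P_\nu$ for any prior $\nu\ge\nu'$ on $\Theta_0$.

By Theorem~\ref{thm:null}(a), $\E_{P_\nu}[E]=1$ and (M1) holds for $\dd Q/\dd P_\nu$. This ratio is real analytic. It is not constant, since $P_\nu=Q$ would force $\nu$ to be the point mass at $\theta_1$, by characteristic functions. Its level sets are therefore Lebesgue null, and Lemma~\ref{lem:atomless} applies. \qed

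\subsection{Verification of Examples~\ref{ex:ties} and~\ref{ex:heavy}}\label{app:examples}

In both examples $Q(0)=0$, so we may assume that every competitor has $F(0)=0$.

In Example~\ref{ex:ties}, $F$ is an e-variable if and only if $u_1F(1)+u_2(F(2)-1)\le\sqrt2$ for all $u$. Equivalently,
\[
F(1)^2+\big((F(2)-1)^+\big)^2\le2.
\]
On this region, $F(1)+F(2)\le3$, with equality only at $(1,2)$. If $F\succeq E$, then $\E_Q[F]\ge V_3(E)=3/2$, so $F=E$. Thus $E$ is admissible. Any $P^*\in\Peff$ with $\E_{P^*}[E]=1$ defines a supporting line of the region at $(1,2)$. The boundary is smooth there, with normal $(1,1)$, so $P^*(1)=P^*(2)=1/3$. Then $\lr_{P^*}$ is almost surely constant, and (M2) fails at $\ell=3/2$.

In Example~\ref{ex:heavy}, put $h_k(F)=\sum_{n=1}^k2^{-n}F(n)-k$. Then $F$ is an e-variable if and only if
\begin{equation}\label{eq:hk}
h_j(F)+h_k(F)\le1/k\qquad\text{for all }j\le k.
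\end{equation}
Let $F\succeq E$ be an e-variable. The pair $(\{1,\dots,k\},2^{k+1})$ splits $E$, so Lemma~\ref{lem:split} gives $h_k(F)\ge0$ for all $k$. Letting $k\to\infty$ in \eqref{eq:hk} gives $h_j(F)=0$ for all $j$. So $F=E$, and $E$ is admissible.

Suppose that $P^*\in\Peff$ has density $\xi$ with $\sum_n\xi(n)=\E_{P^*}[E]=1$, and that (M1) holds. Since $E$ is strictly increasing, \eqref{eq:pair} forces $\xi$ to be nonincreasing. So $2\xi(N+1)<\xi(1)$ for some $N\ge1$. Let $\eps=1/(2N)$ and
\[
F(n)=2^n\big(1+\eps\ind{n=1}-2\eps\ind{n=N+1}\big)\qquad(n\ge1).
\]
Then $h_k(F)=\eps$ for $k\le N$ and $h_k(F)=-\eps$ for $k>N$, so \eqref{eq:hk} holds. But $\E_{P^*}[F]=1+\eps(\xi(1)-2\xi(N+1))>1$, which contradicts $P^*\in\Peff$. \qed

\subsection{Proof of Theorem~\ref{thm:mlr}}\label{app:mlr}

We first note that (M1) implies
\begin{equation}\label{eq:boundary}
\E_\theta[E]\le\E_{\theta_0}[E]\qquad(\theta\le\theta_0).
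\end{equation}
Indeed, $f=\dd P_\theta/\dd P_{\theta_0}$ is a nonincreasing function of $T$. By \eqref{eq:pair}, we have $(E(x)\wedge m-E(y)\wedge m)(f(x)-f(y))\le0$ for almost all $(x,y)$. Integrate against $P_{\theta_0}\otimes P_{\theta_0}$ and let $m\to\infty$.

Suppose that $\E_{\theta_0}[E]=1$ and $E$ is matched with $T$. By \eqref{eq:boundary}, $E$ is an e-variable. For each $\theta>\theta_0$, the statistics $T$ and $\dd P_\theta/\dd P_{\theta_0}$ have the same lower sets. So Theorem~\ref{thm:main} applies to the pair $(P_{\theta_0},P_\theta)$. It shows that a weakly preferable competitor has the same power as $E$ at every loss under $P_\theta$. Hence $E$ is admissible.

Conversely, let $E$ be an admissible e-variable, and suppose that it is not matched with $T$. Take the transfer given by Lemma~\ref{lem:transfer}, and define $F$ by \eqref{eq:transfer} with $\eps_j=\eps/P_{\theta_0}(A_j)$. Put
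\[
\Delta_\theta=\eps_2P_\theta(A_2)-\eps_1P_\theta(A_1)=\eps\left(\E_{\theta_0}\Big[\frac{\dd P_\theta}{\dd P_{\theta_0}}\,\Big|\,A_2\Big]-\E_{\theta_0}\Big[\frac{\dd P_\theta}{\dd P_{\theta_0}}\,\Big|\,A_1\Big]\right).
\]
In case (a) of that lemma, $\Delta_\theta$ has the sign of $\theta-\theta_0$. In case (b), $\Delta_\theta=0$ for all $\theta$. In both cases $\E_\theta[F]=\E_\theta[E]+\Delta_\theta\le1$ for $\theta\le\theta_0$, and \eqref{eq:gain} shows that $F$ is strictly preferable. So $E$ is matched with $T$. Finally, if $\E_{\theta_0}[E]<1$, then by \eqref{eq:boundary} we could add a small constant to $E$. This would raise its power at any loss $\ell>1$. \qed

\subsection{Proof of Theorem~\ref{thm:exp}}\label{app:exp}

\emph{Sufficiency.} Let $E$ be sharp, $\cK$-valued and $W$-quasi-convex, and let $F$ be a weakly preferable e-variable. Fix a finite $k\in\cK$, and put $g=F\wedge k-E\wedge k$. Then $|g|\le k$, and $\E_P[g\,e^{\theta\cdot X}]\ge0$ for all $\theta\in W\setminus\{0\}$. We claim that $F\ge k$ almost surely on $\{E\ge k\}$.

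The set $C=\{E<k\}$ is convex and satisfies $C-W^*\subseteq C$. If $C$ is empty, then $g\le0$ and the claim is immediate. Otherwise, each point outside the closure $\overline C$ lies in an open half-space $S=\{y:\theta\cdot y>c\}$ disjoint from $C$, with $\theta\ne0$. Since $C-W^*\subseteq C$, we have $\theta\cdot v\ge0$ for all $v\in W^*$. Thus $\theta\in W^{**}=W$. As $g\le0$ on $S$, for every $n\ge1$,
\[
0\le\E_P\big[g\,e^{n(\theta\cdot X-c)}\big]\le k-\E_P\big[|g|\,e^{n(\theta\cdot X-c)}\one_S\big].
\]
Letting $n\to\infty$ shows that $g=0$ almost surely on $S$. Countably many such half-spaces cover the complement of $\overline C$, and the boundary of a convex set is Lebesgue null. This proves the claim.

Apply the claim to a countable dense subset of $\cK\setminus\{\infty\}$ that contains the endpoints of all gaps. Every positive element of $\cK$ is the supremum of the members of this subset that do not exceed it. So $F\ge E$ almost surely, and sharpness gives $F=E$.

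\emph{Necessity.} Let $E$ be admissible. It is sharp, since otherwise adding a constant would improve it. We use Theorem~\ref{thm:general} with $\mu=P$ and $p=1$. Here
\[
n_\pi(x,t)=\sum_{b,\theta}\pi(b,\theta)\,r_b\,\ind{t<\ell_b}\,e^{\theta\cdot x}/M(\theta).
\]
In $x$, this function is convex and increasing along $W^*$. In $t$, it is a nonincreasing, right-continuous step function that jumps only at losses and eventually vanishes. So
\[
G(x)=\inf\{t\ge0:n_\pi(x,t)\le\lambda\}
\]
takes values in $\cL\cup\{0\}$ and satisfies $\{G\le t\}=\{n_\pi(\cdot,t)\le\lambda\}$. In particular, $G$ is $W$-quasi-convex.

Fix $b_0\in\cB$ and $\theta_0\in W\setminus\{0\}$, and write $\ell_0=\ell_{b_0}$. Let
\[
\omega(\eta)=\sup\big\{P(|n_\pi(X,t)-\lambda|\le\eta):\ \pi(b_0,\theta_0)\ge1,\ \lambda\ge0,\ t<\ell_0\big\}.
\]
We claim that $\omega(\eta)\to0$ as $\eta\downarrow0$. On the ball of radius $R$, the second derivative of each such $n_\pi(\cdot,t)$ in the direction $\theta_0/|\theta_0|$ is at least
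\[
c_R=r_{b_0}|\theta_0|^2e^{-R|\theta_0|}/M(\theta_0)>0.
\]
A function $f$ on an interval with $f''\ge c_R$ has at most two monotone pieces. On each piece, any two points of $\{|f|\le\eta\}$ are at most $2\sqrt{\eta/c_R}$ apart. By Fubini's theorem, the part of $\{|n_\pi(\cdot,t)-\lambda|\le\eta\}$ inside the ball has Lebesgue measure at most $4(2R)^{d-1}\sqrt{\eta/c_R}$. Since $P$ has a density, the claim follows by letting $\eta\downarrow0$ and then $R\to\infty$.

Splitting according to whether $|n_\pi-\lambda|>\eta$, we obtain, whenever $\pi(b_0,\theta_0)\ge1$,
\[
\E_P|E\wedge\ell_0-G\wedge\ell_0|=\int_0^{\ell_0}P\big(\ind{E>t}\ne\ind{G>t}\big)\,\dd t\le\frac{\Reg(E;\pi,\lambda,P)}\eta+\ell_0\,\omega(\eta).
\]
By Theorem~\ref{thm:general}, the right side can be made arbitrarily small. Choose losses $\ell^{(j)}\to s$ and functions $G_j$ as above with $\E_P|E\wedge\ell^{(j)}-G_j\wedge\ell^{(j)}|\le2^{-j}$. Then $G_j\wedge\ell^{(j)}\to E$ almost surely. The function $\limsup_j(G_j\wedge\ell^{(j)})$ is $\cK$-valued. It is also $W$-quasi-convex, because the inequalities $G(z)\le\max\{G(x),G(y)\}$ for $z\in[x,y]$ and $G(x+v)\ge G(x)$ pass to upper limits. \qed

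\subsection{Proof of Theorem~\ref{thm:U}}\label{app:U}

All e-variables here are finite almost surely, and $D$ is bounded above by any single $w_b$. We first show that $\delta_F$ is weakly preferable to $\delta_E$ over $\bU$ if and only if
\begin{equation}\label{eq:D}
\E_Q[D(E,F)]\ge0.
\end{equation}
In scenario $b$, switching from $E$ to $F$ lowers the type-II loss by $r_b(F\wedge\ell_b-E\wedge\ell_b)\ge D(E,F)$. So \eqref{eq:D} is sufficient, and strict inequality in \eqref{eq:D} gives a strict improvement against every constant adversary. For necessity, choose $b_1,b_2,\dots$ such that the pairs $(\ell_{b_j},r_{b_j})$ are dense among all pairs $(\ell_b,r_b)$. The adversary that picks the smallest improvement among $b_1,\dots,b_n$ has finite risks. Its pointwise improvement decreases to $D(E,F)$ as $n\to\infty$, so monotone convergence gives \eqref{eq:D}.

By concavity, $D(e,e+h)/h$ and $-D(e,e-h)/h$ converge monotonically as $h\downarrow0$, the first upwards and the second downwards. The first never exceeds the second. Also $D(e,f)<0$ whenever $f<e\le s$.

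\emph{Necessity.} An admissible $E$ is sharp, since otherwise adding a constant would improve it. If \eqref{eq:U} fails for every $\kappa$, choose $\kappa$ with $\essinf\lr g_-(E)<\kappa<\esssup\lr g_+(E)$. For small $h>0$, the sets
\[
A_1=\{E\ge h,\ -\lr D(E,E-h)<\kappa h\},\qquad A_2=\{\lr D(E,E+h)>\kappa h\}
\]
are disjoint and have positive probability. On these sets the defining inequalities persist for all smaller steps. For small $\eps>0$, let $F=E-\eps\one_{A_1}/P(A_1)+\eps\one_{A_2}/P(A_2)$. Then $F$ is an e-variable and
\[
\E_Q[D(E,F)]=\E_P[\lr D(E,F)]>-\kappa\eps+\kappa\eps=0.
\]
So $E$ is inadmissible.

\emph{Sufficiency.} Let $F$ be an e-variable that satisfies \eqref{eq:D}. We show that $F=E$ almost surely. If $\kappa=0$, then $D(E,F)\le0$, with strict inequality on $\{F<E\}$. If $\kappa=\infty$, then $D(E,F)=-\infty$ on $\{F<E\}$. In both cases $F\ge E$ almost surely, and sharpness gives $F=E$.

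Let $0<\kappa<\infty$. By concavity and \eqref{eq:U}, $\lr D(E,F)\le\kappa(F-E)$. The inequality is strict almost surely on $\{F>E\}$, because $Q(\lr g_+(E)=\kappa)=0$. Since
\[
0\le\E_P[\lr D(E,F)]\le\kappa(\E_P[F]-1)\le0,
\]
we get $F\le E$ almost surely. Then $D(E,F)\le0$, with strict inequality on $\{F<E\}$, so \eqref{eq:D} forces $F=E$.

Finally, $g_+$ takes at most three values, all finite. So if $\lr$ has no atoms, then $Q(\lr g_+(E)=\kappa)=0$ for every $\kappa>0$. \qed

\end{document}
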